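# Isoparametric submanifolds of homogeneous 3-spaces are orbits of polar actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domínguez-Vázquez, Ferreira and Otero classified the polar actions on simply connected homogeneous 3-manifolds. We show that their classification remains valid with no group action and no completeness assumed: every isoparametric submanifold of such a space, however small, is an open part of an orbit of a polar action. The main new case is that of surfaces in spaces with a 3-dimensional isometry group. This solves the classification problem for isoparametric surfaces posed by Domínguez-Vázquez and Manzano. The proof continues the volume density of the parallel surfaces to complex distances and studies its singularities.

## 1. Introduction

Submanifolds are smooth, connected and immersed, and need not be complete. A hypersurface is *isoparametric* if it and its locally defined nearby parallel hypersurfaces have constant mean curvature. In arbitrary codimension we follow Heintze, Liu and Olmos [HLO]. A submanifold is isoparametric if:

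- its normal bundle is flat;
- each normal space is the tangent space of a totally geodesic submanifold;
- its nearby parallel submanifolds have constant mean curvature in radial directions.

A proper isometric action of a connected Lie group is *polar* if some immersed submanifold meets all orbits, always orthogonally. Orbits of maximal dimension are called *regular*. Regular orbits of polar actions are isoparametric. The converse fails in general, even for hypersurfaces of round spheres of high dimension [CR].

### Previous results

Let $M$ be a simply connected Riemannian homogeneous 3-manifold. Its isometry group has dimension 6, 4 or 3.

- In dimension 6, $M$ is a space form. Its isoparametric surfaces are open parts of homogeneous ones, by classical work of Somigliana, Levi-Civita, Segre and Cartan; see [CR].
- In dimension 4, $M$ is a space $\mathbb E(\kappa,\tau)$. The same conclusion was proved by Domínguez-Vázquez and Manzano [DM, Theorem 1.1]. They state the classification of isoparametric surfaces in the remaining, generic, case as an open problem [DM, end of §1].
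- Domínguez-Vázquez, Ferreira and Otero [DFO, Theorems A and B] completed the classification of polar actions, and hence of homogeneous surfaces, on all these spaces.

Subsequent work [DWYZ, F, LYZ] classifies homogeneous hypersurfaces in several 4-dimensional Thurston geometries. To my knowledge, the problem of [DM] has remained open, even for the standard metric of $\mathrm{Sol}_3$.

### New results

**Theorem 1.** *Let $M$ be a simply connected Riemannian homogeneous 3-manifold. A curve or surface in $M$ is isoparametric if and only if it is an open part of a regular orbit of a polar action on $M$.*

Thus the lists of [DFO] classify all local isoparametric submanifolds. The case of curves is short. The substance of Theorem 1 is the following result.

**Theorem 2.** *Let $G$ be a simply connected 3-dimensional Lie group with a left-invariant metric and $\dim\operatorname{Isom}(G)=3$. A surface in $G$ is isoparametric if and only if it is an open part of a coset of a connected 2-dimensional Lie subgroup.*

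**Corollary 3.**

1. *$\mathrm{SU}_2$ with a left-invariant metric that is neither round nor Berger contains no isoparametric surface, even locally.*
2. *If $G$ in Theorem 2 is unimodular, every isoparametric surface in $G$ is minimal.*
3. *In $\mathrm{Sol}_3=(\mathbb R^3,\ e^{2z}dx^2+e^{-2z}dy^2+dz^2)$, the isoparametric surfaces are exactly the open parts of the level sets of $z$, $(x-x_0)e^{z}$ and $(y-y_0)e^{-z}$, where $x_0,y_0\in\mathbb R$.*

The companion question of [DM], on surfaces with constant principal curvatures, is not treated here.

### Method

As in [DM], we use Jacobi fields. A surface is isoparametric exactly when the volume density $D(t)$ of its parallel surfaces is the same along all normal geodesics. Each non-exceptional normal geodesic becomes singular at a complex time. We show that $D$ or $\dot D$ detects this time, so that it cannot depend on the geodesic unless $D$ is constant. The case of constant $D$ is handled algebraically. The use of complex-time singularities goes back to Kovalevskaya's work on the top. We also use Abel's solution of the tautochrone problem.

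## 2. Preliminaries

We use the following structure theory; see [Mi], [MP] and [DFO, §2]. If $\dim\operatorname{Isom}(M)=3$, then $M$ is a Lie group $G$ with a left-invariant metric, of one of two types.

**(U)** $G$ is unimodular. Then $[X,Y]=L(X\times Y)$, where $L$ is self-adjoint. It has distinct eigenvalues $\lambda_1>\lambda_2>\lambda_3$ and an oriented orthonormal eigenbasis $E_1,E_2,E_3$.

**(N)** $G$ is not unimodular. After rescaling, $G=\mathbb R^2\rtimes_A\mathbb R$, with product and metric
$$(x,s)(x',s')=(x+e^{sA}x',\,s+s'),\qquad |e^{-sA}dx|^2+ds^2.$$
Here $\operatorname{tr}A=2$, $\det A\ne0$, and $A-\mathrm{Id}$ is not skew-symmetric. The last two conditions are $\alpha\neq1$ and $\alpha\ne0$ in the notation of [DFO].

Let $\Sigma\subset G$ be a small piece of an isoparametric surface, with coordinates $q=(q_1,q_2)$ and unit normal $N$. Put $\Phi(q,t)=\exp_q(tN_q)$ for $t\in\mathbb R$. A dot denotes $\partial_t$, and $\partial_i=\partial/\partial q_i$.

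Let $\nu,\eta_i\in\mathfrak g$ be the left translates of $\partial_t\Phi$ and $\partial_i\Phi$ to the identity. Then $|\nu|=1$ and $\eta_i\perp\nu$. The geodesic equation is the Euler–Arnold equation
$$\langle\dot\nu,Y\rangle=\langle\nu,[\nu,Y]\rangle\qquad(Y\in\mathfrak g),\tag{1}$$
which defines a flow on the unit sphere of $\mathfrak g$. The Maurer–Cartan equations are
$$\partial_i\nu=\dot\eta_i+[\nu,\eta_i],\qquad \partial_1\eta_2-\partial_2\eta_1=-[\eta_1,\eta_2].\tag{2}$$

Define the *volume density*
$$D(t)=\frac{\det(\nu,\eta_1,\eta_2)(q,t)}{\det(\nu,\eta_1,\eta_2)(q,0)}.$$
It is real analytic in $t\in\mathbb R$. For small $t$, the quotient $\dot D/D$ is $-2$ times the mean curvature of the parallel surface. Hence **$D$ does not depend on $q$**.

The map $q\mapsto\nu(q,0)$ is the left-invariant *Gauss map*. If it is constant, the left-invariant plane field $\nu^\perp$ has an integral surface. It is then a subalgebra, and $\Sigma$ is open in a left coset of the corresponding subgroup (compare [MP]).

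Sections 4 and 5 prove the following.

**Proposition 4.** *In cases (U) and (N), the Gauss map of an isoparametric surface is locally constant.*

In both sections we argue by contradiction. After shrinking $\Sigma$, we assume that **the differential of the Gauss map vanishes nowhere**. The notation $f\asymp h$ means that $f/h$ lies between two positive constants.

## 3. A lemma on analytic continuation

Let $F$ be a function on a half-open segment $[t_b,t_\infty)\subset\mathbb C$. We say that $F$ *degenerates at $t_\infty$* if, as $t\to t_\infty$ along the segment, one of the following holds:

- $|F|\to\infty$;
- $F$ stays bounded and does not converge to a nonzero limit.

**Lemma 5.** *Let $F\not\equiv0$ be holomorphic on a disc $B$, and let $J$ be an open interval. Let $t_b:J\to B$ and $t_\infty:J\to\mathbb C$ be smooth, with $t_\infty-t_b\in i\mathbb R\setminus\{0\}$. Suppose that, for every $r\in J$, the function $F$ continues analytically along $[t_b(r),t_\infty(r))$ and degenerates at $t_\infty(r)$. Then $t_\infty$ is constant.*

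*Proof.* Replacing $t$ by $-t$ if necessary, we may assume that the segments point upwards.

Suppose first that $\operatorname{Re}t_\infty$ is not constant. Pass to a compact subinterval on which $x=\operatorname{Re}t_\infty$ is a parameter, and write $t_\infty=x+iT(x)$. A continuation along a compact segment extends to a thin rectangle around it. So the continuations fit together to a holomorphic function $F\not\equiv0$ on
$$\{x+iy:\operatorname{Im}t_b(x)<y<T(x)\}.$$

For large $n$, consider the set of $x$ such that $|F(x+iy)|\le n$ whenever $T(x)-1/n<y<T(x)$. Consider also the set of $x$ such that $|F(x+iy)|\ge1$ for these $y$. These countably many sets are closed and cover the interval. By Baire's theorem, one of them has interior.

Hence $F$ or $1/F$ is bounded and holomorphic on a smoothly bounded Jordan domain that lies below the graph of $T$ and has an arc of this graph in its boundary. The Riemann map of this domain is a diffeomorphism up to the boundary [P, Chapter 3]. A nonzero bounded holomorphic function on a disc has finite nonzero nontangential limits almost everywhere, by the theorems of Fatou and of F. and M. Riesz [R, Chapters 11 and 17]. Vertical segments are nontangential to the graph. Thus $F$ has a finite nonzero limit along some segment, a contradiction.

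So all the segments lie on one vertical line. This line meets $B$ in a connected set, so the continuations agree where they overlap. Suppose $t_\infty'(r_0)\ne0$. Then the points $t_\infty(r)$, for $r$ close to $r_0$ on one side, fill a subsegment of $(t_b(r_0),t_\infty(r_0))$. There $F$ is holomorphic, so degeneracy means $F=0$. This gives $F\equiv0$, again a contradiction. ∎

## 4. Unimodular groups

### 4.1. The normal geodesics

Equation (1) reads $\dot\nu=L\nu\times\nu$. Its equilibria are $\pm E_i$. Shrink $\Sigma$ so that the Gauss map avoids these six points. The function
$$c=\langle L\nu,\nu\rangle\in(\lambda_3,\lambda_1)$$
does not depend on $t$. Let $K=L-c\,\mathrm{Id}$, with eigenvalues $\kappa_i=\lambda_i-c$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $\kappa_i$. Put
$$P=K\nu,\qquad Q=P\times\nu=\dot\nu,\qquad m=|P|^2=|Q|^2>0.$$
The frame $\nu,P,Q$ is orthogonal, with $\nu\times P=-Q$, $\nu\times Q=P$ and $P\times Q=-m\nu$.

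Since $K$ is self-adjoint with trace $\sigma_1$, there are functions $u,v$ such that
$$KP=m\nu+(\sigma_1-v)P+uQ,\qquad KQ=uP+vQ.\tag{3}$$
Computing $\sigma_2$ and $\sigma_3$ in this frame gives
$$\sigma_2=v(\sigma_1-v)-u^2-m,\qquad \sigma_3=-mv.\tag{4}$$
Differentiating the definitions of $P$, $Q$ and $m$ gives
$$\dot P=uP+vQ,\qquad \dot Q=-m\nu-vP+uQ,\qquad \dot m=2um.\tag{5}$$
By (4) and (5),
$$\dot m^2=-4\Pi(m),\qquad \Pi(m)=m^3+\sigma_2m^2+\sigma_1\sigma_3m+\sigma_3^2=\prod_{i<j}(m+\kappa_i\kappa_j).$$
The largest root of $\Pi$ is $m_*=-\kappa_1\kappa_3>0$. It is simple, since it exceeds the other two roots by
$$A_1=(\lambda_1-c)(\lambda_2-\lambda_3)>0,\qquad A_2=(c-\lambda_3)(\lambda_1-\lambda_2)>0.$$
Writing $\nu_i=\langle\nu,E_i\rangle$, we also have
$$m-m_*=\langle(K-\kappa_1)(K-\kappa_3)\nu,\nu\rangle=-(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)\nu_2^2.\tag{6}$$

The nonconstant trajectories are those of the Euler top. They are the ovals around $\pm E_1$ or $\pm E_3$, and four half great circles joining $E_2$ and $-E_2$. Each meets the circle $\nu_2=0$. It does so transversally, since $\dot\nu_2=(\lambda_3-\lambda_1)\nu_1\nu_3$.

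After shrinking $\Sigma$, there is therefore a smooth function $t_b(q)$ with $\nu_2(q,t_b(q))=0$. By (6), $m=m_*$ at $t_b$, and **$m$ is a nonconstant function of $t$**. In particular $\ddot m=-2\Pi'(m)$.

Continue $m$ along $t=t_b+iy$, $y\ge0$. Then $m_{yy}=2\Pi'(m)$, with $m=m_*$ and $m_y=0$ at $y=0$. So $m$ is real and increasing, and it tends to $+\infty$ as $y$ tends to
$$T(c)=\int_{m_*}^\infty\frac{dm}{2\sqrt{\Pi(m)}}=\int_0^\infty\frac{dr}{\sqrt{(r^2+A_1)(r^2+A_2)}}.$$
Put $t_\infty=t_b+iT(c)$. On $[t_b,t_\infty)$ we have $|t-t_\infty|=\int_m^\infty (2\sqrt{\Pi})^{-1}$, and hence
$$m\asymp|t-t_\infty|^{-2}.\tag{7}$$

We claim that **$t_\infty$ is not constant on $\Sigma$**. The function $T$ is analytic on $(\lambda_3,\lambda_1)$ and tends to infinity at the endpoints, so it is constant on no interval. If $t_\infty$ were constant, then $t_b$ and $c$ would be constant. Only four unit vectors have $\nu_2=0$ and a given value of $c$. Thus $\nu(q,t_b)$, and hence $\nu(q,0)$, would be constant, contrary to assumption.

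### 4.2. The Jacobi system

Write
$$\eta_i=a_iP+\frac{\beta_i}{m}Q,\qquad \partial_i\nu=\frac{k_i}{m}P+\theta_iQ,\qquad \gamma_i=\theta_i+ca_i.$$
Here $k_i=\langle\partial_i\nu,L\nu\rangle=\frac12\partial_ic$ does not depend on $t$. Put
$$g=\frac{\sigma_1+c-2v}{m}=\frac{\sigma_1+c}{m}+\frac{2\sigma_3}{m^2}.$$
By (3) and (5),
$$\dot\eta_i+L(\nu\times\eta_i)=(\dot a_i+g\beta_i)P+(\dot\beta_i/m-ca_i)Q.$$
By (2), this equals $\partial_i\nu$. Differentiating (1) in $q_i$ gives
$$\partial_i\dot\nu=K(\partial_i\nu)\times\nu+P\times\partial_i\nu,$$
whose $Q$-component is $\dot\theta_i=k_i(\sigma_1-2v)/m$. Together these yield
$$\dot a_i=\frac{k_i}m-g\beta_i,\qquad \dot\beta_i=m\gamma_i,\qquad \dot\gamma_i=g(k_i-c\beta_i).\tag{8}$$

We have $\eta_1\times\eta_2=-(a_1\beta_2-a_2\beta_1)\nu$. Let $\delta(q)\neq0$ be the value of $a_1\beta_2-a_2\beta_1$ at $t=0$. For pairs $f=(f_1,f_2)$ and $h=(h_1,h_2)$, write
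$$\{f,h\}=(f_1h_2-f_2h_1)/\delta.$$
Then $D=\{a,\beta\}$. Expanding $\partial_1\langle\nu,\eta_2\rangle-\partial_2\langle\nu,\eta_1\rangle=0$ with (2) gives
$$\{k,a\}+\{\theta,\beta\}+c\{a,\beta\}=0,$$
that is, $\{k,a\}=\{\beta,\gamma\}$. Define
$$R=\{a,\gamma\},\qquad \varphi=\{k,\beta\},\qquad \psi=\{k,\gamma\},\qquad W=\{k,a\}=\{\beta,\gamma\}.$$
From (8) we obtain
$$\dot D=\frac\varphi m+mR,\qquad \dot R=\frac\psi m-g(2W+cD),\qquad \dot\varphi=m\psi,\qquad \dot W=-g\varphi.\tag{9}$$
The Plücker identity for the four pairs $a,\beta,\gamma,k$ is
$$D\psi=R\varphi-W^2.\tag{10}$$

### 4.3. The density is constant

Fix $q$. Since $m$ does not vanish on $[t_b,t_\infty)$, the solutions of the linear system (8) continue analytically along this segment, and (9) remains valid. We show that $\dot D$ degenerates at $t_\infty$.

Use $\varepsilon=|t-t_\infty|\in(0,T]$ as parameter. By (7), $m\asymp\varepsilon^{-2}$ and $g=O(\varepsilon^2)$. Let $S(\varepsilon)=1+\max_{[\varepsilon,T]}|\gamma_i|$. Then (8) gives $\beta_i=O(S/\varepsilon)$, and hence $\dot\gamma_i=O(\varepsilon S)$. By Gronwall's inequality, $S$ is bounded.

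Thus $\gamma_i=O(1)$, $\beta_i=O(1/\varepsilon)$ and $a_i=O(1)$. Consequently
$$\psi,W=O(1),\qquad \varphi,D=O(1/\varepsilon),$$
and (9) becomes
$$\dot D=mR+O(\varepsilon),\qquad \dot R=O\big(\varepsilon^2(1+|D|)\big).\tag{11}$$
In particular $R$ has a limit $R_0$, and $R=R_0+O(\varepsilon^2)$.

If $R_0\ne0$, then $|\dot D|\to\infty$. If $R_0=0$, then $\dot D$ is bounded, and so is $D$. A second use of (11) then gives $R=O(\varepsilon^3)$ and $\dot D\to0$. In both cases $\dot D$ degenerates.

Choose a short curve in $\Sigma$ along which $t_\infty$ has nonzero derivative. Apply Lemma 5 to the holomorphic extension of $\dot D$ to a disc containing the corresponding points $t_b$. It forces $\dot D\equiv0$. Hence **$D\equiv1$**.

### 4.4. The case $D\equiv1$

We return to real $t$, so that all quantities are real. Fix $q$ and put
$$x=W+\frac c2,\qquad y=\frac\varphi m,\qquad U=\sigma_1-2v,\qquad V=\frac{\dot m}m,$$
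$$\omega=mg=U+c,\qquad b=\sigma_1+c,\qquad C=x^2+y^2+\frac{c^2}4.$$
The first equation of (9) gives $R=-y/m$. Then (10) gives
$$\psi=-y^2-W^2=cx-C.\tag{12}$$
The other three equations of (9) become
$$-\dot y+Vy=\psi-2\omega x,\qquad \dot y+Vy=\psi,\qquad \dot x=-\omega y.$$
Subtracting the first two gives $\dot y=\omega x$. So $\rho^2:=x^2+y^2$ and $C$ are constant in $t$. Adding the first two gives
$$Ux+Vy=-C.\tag{13}$$

By (4) and (5), $U=\sigma_1+2\sigma_3/m$ and
$$U^2+V^2=\sigma_1^2-4\sigma_2-4m.\tag{14}$$
Differentiate these two identities. Since $V$ is analytic and not identically zero, we get
$$\dot U=(b-\omega)V,\qquad \dot V=-2m-(b-\omega)U.$$
Let $Y=Vx-Uy$. Using (13), we find $\dot Y=bC-2mx$. Differentiating (13) gives
$$bY=2my.\tag{15}$$
Differentiating (15), with $\frac{d}{dt}(my)=m\psi=m(cx-C)$, gives
$$2m(b+c)x=C(2m+b^2).\tag{16}$$

Suppose $bC\ne0$. Then (16) shows that $b+c\neq0$ and
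$$x=r\Big(1+\frac{b^2}{2m}\Big),\qquad r=\frac{C}{b+c}\ne0.$$
By (13), $\rho^2(U^2+V^2)=C^2+Y^2$. Substituting (14), (15) and $y^2=\rho^2-x^2$ gives
$$\rho^2(\sigma_1^2-4\sigma_2-4m)=C^2+\frac{4m^2\rho^2-r^2(2m+b^2)^2}{b^2}.$$
As $m$ is nonconstant, this is a polynomial identity in $m$. Its $m^2$ coefficient gives $\rho^2=r^2$. But $m>0$ and $b\neq0$ give $\rho^2\ge x^2>r^2$, a contradiction.

So $b=0$ or $C=0$. In either case $y=0$, by (15) or by the definition of $C$. Therefore $\varphi=R=0$ and $\psi=\dot\varphi/m=0$, and then $W=0$ by (12). Since $\{a,\beta\}=1$, the pairs $a,\beta$ form a basis of $\mathbb R^2$. The vanishing of $\varphi,R,W$ thus gives $k=\gamma=0$.

This holds for every $q$. So $c$ is constant on $\Sigma$, and on $\Sigma\times\mathbb R$ we have
$$\partial_i\nu=-ca_iQ=-ca_i\dot\nu.$$
The Gauss map is not constant, so $c\ne0$.

Every function $Z$ of $\nu$, such as $P$, $Q$ or $m$, now satisfies $\partial_iZ=-ca_i\dot Z$. The equality $\partial_1\partial_2\nu=\partial_2\partial_1\nu$ therefore gives $\partial_1a_2=\partial_2a_1$. It follows that
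$$\partial_1\eta_2-\partial_2\eta_1=(\partial_1\beta_2-\partial_2\beta_1)\frac Qm-c\,\delta\,\partial_t\Big(\frac Qm\Big).$$
By (2), the left side equals $\delta L\nu=\delta(P+c\nu)$. Comparing $P$-components with the help of (5) gives $cv/m=1$. By (4), this says $m^2=-c\sigma_3$, which is impossible because $m$ is nonconstant in $t$.

This proves Proposition 4 in case (U). ∎

## 5. Non-unimodular groups

The notation of this section is independent of that of Section 4.

### 5.1. A formula for the density

For $p\in\mathbb R^2$ put
$$Q(s)=e^{sA}e^{sA^T},\qquad U_p(s)=p^TQ(s)p.$$
Note that $\det Q=e^{4s}$. Along a geodesic, the momentum $Q(s)^{-1}\dot x$ is conserved. So the unit-speed geodesic from the identity with initial velocity $(p,z_0)$ satisfies
$$\dot x=Q(s)p,\qquad \dot s=z,\qquad z^2=1-U_p(s),\qquad \dot z=-\tfrac12U_p'(s).\tag{17}$$

Write the Gauss map as $(p(q),z_0(q))$. Only finitely many unit vectors satisfy $z_0=0=\langle Ap,p\rangle$. For all others, $z\ne0$ at small nonzero times. A nearby parallel surface is again isoparametric, and its Gauss map differs from that of $\Sigma$ by the flow of (1).

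We may therefore replace $\Sigma$ by a small piece of a parallel surface, reversing the normal if necessary, and assume
$$z_0>0,\qquad p\ne0,\qquad dp\ne0\qquad\text{everywhere on }\Sigma.$$

Fix $q$ and move it to the identity by a left translation. Label the nearby normal geodesics by the points $y\in\mathbb R^2$ where they cross the plane $s=0$. Let $\hat p(y)$ be their momenta, so that $\hat p(0)=p=p(q)$. The map $\hat p$ is the gradient of the signed distance to $\Sigma$, restricted to this plane. Hence $\Psi=d\hat p(0)$ is symmetric.

With $s$ as parameter, these geodesics are
$$x(y,s)=y+\int_0^s\frac{Q\,\hat p(y)}{\sqrt{1-U_{\hat p(y)}}}.$$
Let $n$ be $p$ rotated by a right angle. For symmetric $2\times2$ matrices one has the identity
$$(p^TQp)Q-Qpp^TQ=(\det Q)\,nn^T.$$
So at $y=0$ we have $\partial x/\partial y=\mathrm{Id}+\mathcal M(s)\Psi$, where
$$\mathcal M(0)=0,\qquad \mathcal M'(s)=\frac Qz+\frac{Qpp^TQ}{z^3}=\frac{Q-e^{4s}nn^T}{z^3}.$$
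The volume form is $e^{-2s}dx_1\wedge dx_2\wedge ds$, and $ds/dt=z$ along each geodesic. Thus, for small $s$,
$$D(t_p(s))=e^{-2s}\,\frac{z(s)}{z_0}\,\det\big(\mathrm{Id}+\mathcal M(s)\Psi\big),\qquad t_p(s)=\int_0^s\frac{d\sigma}{z(\sigma)}.\tag{18}$$

### 5.2. The eigenvector case

Suppose that $p(q)$ is an eigenvector of $A^T$ for all $q$. Since $A$ is not scalar, $p(q)$ stays in one eigenline, which we may take to be the first coordinate axis. Let $a$ be the eigenvalue. As $\det A=a(2-a)\neq0$, we have $a\ne0,2$.

All the momenta $\hat p(y)$ lie in this eigenline. Since $\Psi$ is symmetric, its only possibly nonzero entry is $\Psi_{11}$. Moreover,
$$\mathcal M_{11}=\int_0^s\frac{e^{2a\sigma}}{z^3}\,d\sigma=\frac1{a|p|^2}\Big(\frac1z-\frac1{z_0}\Big).$$
So (18) gives $D=e^{-2s}(c_1z+c_2)$, with constants depending on $q$. By (17), there is a real number $t_1=t_1(q)$ such that
$$z=-\tanh a(t-t_1),\qquad |p|e^{as}=\operatorname{sech}a(t-t_1).$$
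With $Y=e^{2at}$ and $Y_1=e^{2at_1}$, it follows that
$$D=Y^{-1/a}(Y+Y_1)^{2/a-1}(c_3Y+c_4),\qquad (c_3,c_4)\neq(0,0).$$

The rational function $d\log D/dY$ does not depend on $q$. Its residue at $-Y_1$ is $2/a-1$ or $2/a$, and both are nonzero. Hence $t_1(q)$ takes only finitely many values. Then $z_0=\tanh at_1$ is constant, and so is $p$, a contradiction.

### 5.3. Degeneration of the density

We can now choose a short regular curve $\mathcal C\subset\mathbb R^2$ that consists of values $p(q)$ and contains no eigenvector of $A^T$.

For $p\in\mathcal C$, the vectors $p,A^Tp$ form a basis. Since $A^T$ commutes with $e^{sA^T}$, we get $\|e^{sA^T}\|\asymp|e^{sA^T}p|$. Therefore
$$U_p(s)\asymp\|Q(s)\|\ge e^{2s}\qquad(s\in\mathbb R).\tag{19}$$
There are three possibilities.

**(i)** $A$ has real eigenvalues $a>1$ and $2-a$, with $a\ne2$. Then $U_p\asymp e^{2as}+e^{2(2-a)s}$.

**(ii)** $A$ has the double eigenvalue $1$ and is not diagonalizable. Then $U_p\asymp(1+s^2)e^{2s}$.

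**(iii)** $A$ has nonreal eigenvalues. Then $U_p=e^{2s}\rho(s)^2$, where $\rho=|e^{s(A^T-\mathrm{Id})}p|$ is positive and periodic. It is not constant: otherwise the ellipse $e^{s(A^T-\mathrm{Id})}p$ would be a circle, and $A-\mathrm{Id}$ would be skew-symmetric.

In particular, **$U_p$ is never of the form $Ce^{ks}$**.

Call a path $\Gamma$ in the complex $s$-plane *admissible for $p$* if it starts at $0$, avoids the zeros of the entire function $1-U_p$, and consists of a compact piecewise smooth path followed by a real ray $[s_1,\infty)$. Such paths exist by (19).

Continue $z=\sqrt{1-U_p}$ along $\Gamma$ from $z(0)=z_0$. On the ray,
$$z=\pm iw,\qquad w=\sqrt{U_p-1}\asymp\|Q\|^{1/2}.$$
Hence $t_p$ maps the ray onto a finite vertical segment with endpoint
$$t_\Gamma(p)=\int_\Gamma\frac{ds}z.$$
By (19), we have $|U_{p'}-U_p|\le C|p'-p|\,|1-U_p|$ on $\Gamma$ for all $p'\in\mathbb C^2$ near $p$. So $\Gamma$ remains admissible near $p$, and $t_\Gamma$ is analytic there.

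Since $t_p'=1/z\neq0$, formula (18) continues $D$ analytically along the path $t_p\circ\Gamma$.

**Lemma 6.** *This continuation of $D$ degenerates at $t_\Gamma(p)$.*

*Proof.* On the ray put
$$K(s)=\int_s^\infty\frac{Q}{w^3},\qquad I(s)=\int_{s_1}^s\frac{e^{4\sigma}}{w^3}\,d\sigma.$$
Then $\|K\|=O\big(\int_s^\infty w^{-1}\big)\to0$, and $\mathcal M=\mathcal M_0\pm i(K+I\,nn^T)$ for a constant matrix $\mathcal M_0$. Because $nn^T$ has rank one, the determinant in (18) has degree at most one in $I$. Hence there are complex constants $c_0,c_1$ such that
$$D=e^{-2s}w\,\Big(c_0+O(\|K\|)+I\,\big(c_1+O(\|K\|)\big)\Big).\tag{20}$$
Now let $s\to\infty$.

*Case (i) with $1<a<2$.* Here $w\asymp e^{as}$ and $I=O(s+e^{(4-3a)s})$. So $D=O(se^{(a-2)s}+e^{(2-2a)s})\to0$.

*Case (i) with $a>2$.* Here $\|K\|=O(e^{-as})$. Since $4-3a<-a$, we also have $I=I_\infty+O(e^{-as})$. So $D=c_2e^{-2s}w+O(e^{-2s})$ for a constant $c_2$. Thus $|D|\to\infty$ if $c_2\ne0$, and $D\to0$ otherwise.

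*Case (ii).* Here $w\asymp se^s$ and $I=O(s^{-3}e^s)$. So $D=O(s^{-2})\to0$.

*Case (iii).* Here $w=e^s\rho\,(1+o(1))$, and (20) gives
$$D=c_1\chi(s)+o(1),\qquad \chi(s)=e^{-s}\rho(s)\int_{-\infty}^se^\sigma\rho(\sigma)^{-3}d\sigma.$$
The function $\chi$ is positive and periodic. If it were constant, differentiating $\chi e^s/\rho$ would give $\rho^2-\rho\rho'=1/\chi$. Evaluating at a maximum and a minimum of $\rho$ would then show that $\rho$ is constant, which is false. So $D$ is bounded, and it either tends to zero or has no limit. ∎

Fix $p_0\in\mathcal C$ and a path $\Gamma$ admissible for $p_0$. The images under $t_p$ of the compact part of $\Gamma$ all start at $0$, and they depend continuously on $p$. The germ of $D$ at $0$ is the same for all $p\in\mathcal C$.

Analytic continuation is stable under small changes of a compact path. So, for $p$ near $p_0$, the germs obtained at the points $t_p(s_1)$ belong to a single holomorphic function $F\not\equiv0$ on a disc. Lemmas 5 and 6 now give:
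$$\text{for each admissible }\Gamma,\text{ the function }t_\Gamma\text{ is constant on }\mathcal C\text{ near }p_0.\tag{21}$$

### 5.4. The singular times cannot all be constant

Near $p_0$, introduce coordinates $(\lambda,\tau)$ by
$$p=\lambda^{-1/2}e^{\tau A^T}p_0.$$
These are coordinates because $p_0$ and $A^Tp_0$ are independent. With $U=U_{p_0}$ we have $U_p(s)=U(s+\tau)/\lambda$. Therefore
$$\partial_\tau t_\Gamma=\int_\Gamma\partial_s\Big(\frac1z\Big)ds=-\frac1{z_0}\ne0.$$
By (21), $\lambda$ has nonzero derivative along $\mathcal C$ near $p_0$.

The function $U$ has only countably many critical values on $\mathbb R$. Moving $p_0$ slightly along $\mathcal C$, we may thus assume that $1$ is a regular value of $U$.

We have $U(0)<1$ and $U(s)\to\infty$ as $s\to\infty$. For $\lambda>U(0)$, let $s_*(\lambda)>0$ be the largest real solution of $U(s)=\lambda$, and put
$$T(\lambda)=\int_{s_*(\lambda)}^\infty\frac{ds}{\sqrt{U(s)/\lambda-1}}\in(0,\infty].$$

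Call $\lambda$ *good* if $U'(s_*(\lambda))>0$. The value $1$ is good. The good values form an open set, and $s_*$ is analytic on it. So is $T$, because locally it is one half of an integral over a fixed contour that comes from $+\infty$, circles $s_*$, and returns.

Choose two admissible paths $\Gamma_\pm$ as follows. They coincide until just before $s_*(1)$, pass this point on small upper and lower half circles respectively, and then follow the real axis. Their branches of $z$ on the final ray are opposite. Hence, for $p$ near $p_0$,
$$t_{\Gamma_+}(p)-t_{\Gamma_-}(p)=\pm2i\,T(\lambda).$$
By (21), $T$ equals a positive constant $T_0$ near $\lambda=1$.

We claim that every $\lambda\ge1$ is good. Otherwise, let $\lambda_1>1$ be the first value that is not good. By analyticity, $T=T_0$ on $[1,\lambda_1)$. At $\bar s=s_*(\lambda_1)$ we have $U'(\bar s)=0$. By monotone convergence, as $\lambda\uparrow\lambda_1$,
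$$T(\lambda)\ge\int_{\bar s}^\infty\frac{ds}{\sqrt{U/\lambda-1}}\longrightarrow\int_{\bar s}^\infty\frac{ds}{\sqrt{U/\lambda_1-1}}=\infty.$$
This contradiction proves the claim.

So $T=T_0$ on $[1,\infty)$, and $s_*$ is the increasing inverse of $U|_{[s_*(1),\infty)}$. Changing variables gives Abel's equation
$$\int_\lambda^\infty\frac{s_*'(u)\,du}{\sqrt{u-\lambda}}=\frac{T_0}{\sqrt\lambda}\qquad(\lambda\ge1).$$
For $v\geq1$, multiply by $\lambda^{-1}(\lambda-v)^{-1/2}$ and integrate over $\lambda>v$. Use Tonelli's theorem and the elementary integrals
$$\int_v^u\frac{d\lambda}{\lambda\sqrt{(u-\lambda)(\lambda-v)}}=\frac\pi{\sqrt{uv}},\qquad \int_v^\infty\frac{d\lambda}{\lambda^{3/2}\sqrt{\lambda-v}}=\frac2v.$$
The result is
$$\int_v^\infty\frac{s_*'(u)}{\sqrt u}\,du=\frac{2T_0}{\pi\sqrt v}.$$
Differentiation gives $s_*'(v)=T_0/(\pi v)$. Thus $U(s)=Ce^{\pi s/T_0}$ on a half-line, and hence on all of $\mathbb R$. This was excluded in §5.3.

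This proves Proposition 4 in case (N). ∎

## 6. Proofs of the main results

**Proof of Theorem 2.** Let $\Sigma$ be isoparametric. By Proposition 4 and connectedness, its tangent planes are left translates of a single plane $\mathfrak h\subset\mathfrak g$. As noted in Section 2, $\mathfrak h$ is a subalgebra. So $\Sigma$ is open in a leaf $gH$ of the corresponding left-invariant foliation.

Conversely, $gH=(gHg^{-1})g$ is an orbit of the subgroup $gHg^{-1}$ acting by left translations. Its parallel surfaces are orbits too, so they have constant mean curvature. ∎

**Proof of Theorem 1.** Regular orbits of polar actions are isoparametric; see [HLO, §2]. Conversely, let $\Sigma$ be isoparametric.

*Surfaces.* If $\dim\operatorname{Isom}(M)$ is 6 or 4, then $\Sigma$ is an open part of an orbit of a cohomogeneity one action, by the results quoted in Section 1.

If the dimension is 3, Theorem 2 shows that $\Sigma$ is open in an orbit of a connected 2-dimensional subgroup of $G$. Such a subgroup is closed [DFO, §3], so its action is proper. In all cases the action has cohomogeneity one, and hence it is polar.

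*Curves.* Orient $\Sigma$ and let $u$ be arclength. By [HLO, Propositions 2.2 and 2.3], the metric near a point of $\Sigma$ has the form
$$g_1+\phi(x,u)^2du^2.$$
Here $g_1$ is a fixed metric on a surface with coordinates $x$, and the $u$-curves are the parallel curves of $\Sigma$. By [HLO, Corollary 2.6], the projection from $\Sigma$ to each parallel curve multiplies length by a constant. So $\phi$ does not depend on $u$, and $\partial_u$ is a Killing field.

Since $M$ is analytic and simply connected, $\partial_u$ extends uniquely to a Killing field $X$ on $M$ [N]. This field is complete because $M$ is complete. The local constructions agree on overlapping arcs of $\Sigma$, so $\Sigma$ lies in one integral curve of $X$. By analyticity, $X^\flat\wedge dX^\flat=0$ on all of $M$.

The flow of $X$ gives a proper action. Indeed, if $X$ has a zero, the isotropy representation identifies its flow with a one-parameter subgroup of $\mathrm{SO}_3$, which is a circle. If $X$ has no zero, the analytic form $X^\flat/|X|^2$ equals $du$ on an open set. It is therefore closed, and so equals $df$ for a function $f$ on $M$. Then $Xf=1$, which implies properness.

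Thus the action is proper, and the normal distribution of its regular orbits is integrable. By [HLO, Appendix A], such an action on a complete manifold has a complete immersed section that meets all orbits orthogonally. Hence it is polar. ∎

**Proof of Corollary 3.** The metrics in (1) have 3-dimensional isometry group, and $\mathfrak{su}_2$ has no 2-dimensional subalgebra. So (1) follows from Theorem 2.

Statement (2) follows from Theorem 2 and [DFO, Table 1], where all orbits in the unimodular cases are shown to be minimal.

For (3), the connected 2-dimensional subgroups of $\mathrm{Sol}_3$ are $\{z=0\}$ and the conjugates of $\{x=0\}$ and $\{y=0\}$ [DFO, §3.1]. Their orbits are the stated level sets. ∎
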